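\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\zerovec}{\mathbf{0}}

\title{A Short Proof of the Decidability of\\ Existential Presburger Arithmetic with Two Power Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
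\maketitle

\begin{abstract}
We give a short proof of the theorem of Karimov, Luca, Nieuwveld, Ouaknine, and Worrell that the existential theory of $\langle \intg;0,1,<,+,\alpha^\nat,\beta^\nat\rangle$ is decidable, uniformly in the integers $\alpha,\beta>1$. The new ingredient is a criterion over the reals: for multiplicatively independent $\alpha$ and $\beta$, a system of strict homogeneous linear inequalities is solvable in powers as soon as it has real solutions in which the variables assigned to the same base are arbitrarily far apart. Combined with one application of Baker's theorem, this yields an algorithm that consists of linear programming, search, and substitution.
\end{abstract}

\section{Introduction}

Presburger showed in 1929 that the first-order theory of $\langle\intg;0,1,<,+\rangle$ is decidable~\cite{presburger}, and much subsequent work asks which predicates can be added without losing this property. A basic example is the set $\alpha^\nat=\{1,\alpha,\alpha^2,\ldots\}$ of powers of an integer $\alpha>1$. With one such predicate the theory stays decidable, as follows from the automata of B\"uchi~\cite{buchi} or the quantifier elimination of Sem\"enov~\cite{semenov}. With two, for multiplicatively independent bases, Hieronymi and Schulz proved it undecidable~\cite{hs}. Karimov, Luca, Nieuwveld, Ouaknine, and Worrell then showed that the existential fragment survives.

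\begin{theorem}[\cite{klnow}]\label{thm:main}
Given integers $\alpha,\beta>1$ and an existential sentence $\varphi$, one can decide whether $\varphi$ holds in $\langle\intg;0,1,<,+,\alpha^\nat,\beta^\nat\rangle$.
\end{theorem}

The proof in~\cite{klnow} has two long parts. The first computes the solution set of any system of linear equations in powers. It applies Baker's theorem iteratively and needs a further $p$-adic argument for homogeneous equations. The second treats inequalities by means of Fourier--Motzkin elimination, a pumping lemma, a simultaneous approximation lemma, and an analysis of six cases. Two later papers build on this proof. Hieronymi, Reitmeir, and Wang~\cite{hrw} give a computable axiomatisation of the universal theory; they quote the first part and follow the algorithm of the second. Nieuwveld~\cite{nieuwveld} extends the theorem to B\"uchi predicates when $\alpha$ and $\beta$ are coprime, and also quotes the first part.

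\textbf{Our contribution is a much shorter proof of Theorem~\ref{thm:main}.} We never compute the solution set of an equation. In place of the analysis of inequalities we prove one lemma about convex cones, which need not even be effective. Besides linear programming, we assume only the theorems of Presburger, Baker, and Kronecker, all of which are also used in~\cite{klnow}.

Several ingredients are inherited. The reduction in Section~\ref{sec:reduction} is standard and is essentially that of~\cite{klnow}, as is the elimination of a variable when two exponents are close. Section~\ref{sec:baker} adapts Stewart's method~\cite{stewart} of cutting a sum of powers at a large gap. Rescaling the powers of $\alpha$ and of $\beta$ separately, as we do in Section~\ref{sec:cones}, is the idea behind the Pumping Lemma of~\cite{klnow}. Recession cones and projections are used in~\cite{nieuwveld} to sort variables by size. What is new, to our knowledge, is the criterion of Proposition~\ref{prop:cone}, its proof, and the resulting algorithm.

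\section{Mathematical background}\label{sec:background}

We take $0\in\nat$.\footnote{It does not matter whether $1$ counts as a power, since either version of the predicate is quantifier-free definable from the other.} Inequalities between vectors are read entrywise, and $\nu_p(x)$ is the exponent of the prime $p$ in the non-zero integer $x$. Integers $\alpha,\beta>1$ are \emph{multiplicatively independent} if $\alpha^n\ne\beta^m$ for all $n,m\ge1$. Equivalently, the vectors $(\nu_p(\alpha))_p$ and $(\nu_p(\beta))_p$ are linearly independent, which can be tested by factoring.

\subsection{Logical theories}

We use Presburger's quantifier elimination in the following form~\cite{presburger,haase}. From a formula of $\langle\intg;0,1,<,+\rangle$ one can compute an integer $D\ge1$ and an equivalent Boolean combination of conditions $f(\vz)>0$ and $f(\vz)\equiv0\pmod D$, where each $f$ is an affine function with integer coefficients. We also use that linear programming~\cite{schrijver} decides whether a Boolean combination of linear inequalities with integer coefficients has a real solution.

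\subsection{Number theory}

We need Baker's theorem only for the three numbers $u/v$, $\alpha$, and $\beta$. The statement below is this case of Matveev's bound~\cite[Corollary~2.3]{matveev}, with the constant rounded up; see also~\cite[Theorem~9.4]{bms}.

\begin{theorem}\label{thm:baker}
Let $\alpha,\beta>1$ be integers, $c=10^{12}\log\alpha\log\beta$, and $H,B\ge e$. If the integers $1\le u,v\le H$ and $0\le n,m\le B$ satisfy $u\alpha^n\ne v\beta^m$, then
\[
\left|\frac{u\alpha^n}{v\beta^m}-1\right|>\exp(-c\log H\log B).
\]
\end{theorem}

\begin{lemma}\label{lem:kronecker}
Let $\alpha,\beta>1$ be multiplicatively independent integers and let $\rho>0$. There is a sequence of pairs $(n,m)\in\nat^2$ along which $n,m\to\infty$ and $\alpha^n/\beta^m\to\rho$.
\end{lemma}
\begin{proof}
Since $\log_\beta\alpha$ is irrational, Kronecker's theorem~\cite[Theorem~439]{hw} gives arbitrarily large $n$ for which $n\log_\beta\alpha-\log_\beta\rho$ is arbitrarily close to an integer $m$.
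\end{proof}

\section{Overview of the proof}\label{sec:overview}

Assign to each variable $z_1,\ldots,z_l$ a \emph{base} $\gamma_i\in\{\alpha,\beta\}$. We call $\vz=(z_1,\ldots,z_l)$ a \emph{power vector} if $z_i\in\gamma_i^\nat$ for all $i$. Over the integers an equation is a pair of strict inequalities, so the following problem will be general enough.

\begin{problem}\label{problem}
Given multiplicatively independent integers $\alpha,\beta>1$, bases $\gamma_1,\ldots,\gamma_l\in\{\alpha,\beta\}$, a matrix $A\in\intg^{r\times l}$, and $\vb\in\intg^r$, decide whether some power vector $\vz$ satisfies $A\vz>\vb$.
\end{problem}

\begin{lemma}\label{lem:reduction}
From $\alpha$, $\beta$, and $\varphi$ as in Theorem~\ref{thm:main} one can compute finitely many instances of Problem~\ref{problem}, possibly with other bases, such that $\varphi$ holds if and only if one of them has a solution.
\end{lemma}

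This is proved in Section~\ref{sec:reduction}. Outside that section, $\alpha$ and $\beta$ are multiplicatively independent from now on. Theorem~\ref{thm:main} then follows from the next result.

\begin{theorem}\label{thm:problem}
There is an algorithm for Problem~\ref{problem}.
\end{theorem}

The proof is organised around one notion, which applies to arbitrary real vectors.

\begin{definition}
Let $N\ge1$ be an integer. A vector $\vz\in\rel^l$ is \emph{$N$-separated} if $z_i>N$ for all $i$, and $z_i>Nz_j$ or $z_j>Nz_i$ whenever $i\ne j$ and $\gamma_i=\gamma_j$.
\end{definition}

The condition gets stronger as $N$ grows. A power vector that violates it satisfies one of finitely many equations $z_i=g$ or $z_i=gz_j$, each of which eliminates a variable. For separated vectors we have two propositions. The first, proved in Section~\ref{sec:baker}, lets us replace $\vb$ by $\zerovec$.

\begin{proposition}\label{prop:baker}
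Given $\alpha,\beta$, the bases $\gamma_i$, a non-zero $\va\in\intg^l$, and $d\in\nat$, one can compute $N$ such that $|\va\cdot\vz|>d$ for every $N$-separated power vector $\vz$.
\end{proposition}

The second, proved in Section~\ref{sec:cones}, lets us replace powers by real numbers.

\begin{proposition}\label{prop:cone}
Suppose that $A\vz>\zerovec$ has an $N$-separated real solution for every $N$. Then for every $\vb$, some power vector satisfies $A\vz>\vb$.
\end{proposition}

So either the system is solvable, or linear programming eventually certifies that it has no $N$-separated solution in powers, and we can eliminate a variable. Section~\ref{sec:algorithm} gives the details.

\begin{example}
Let $x$ have base $2$ and let $y_1,y_2$ have base $3$. The system $y_1+y_2<x<y_1+2y_2$ has the $N$-separated real solution $y_2=2N$, $y_1=4N^2$, $x=4N^2+3N$ for every $N$. By Proposition~\ref{prop:cone} it is solvable in powers, and indeed $27+3<32<27+6$. The equation $x=y_1+y_2+2$, on the other hand, is the system $1<x-y_1-y_2<3$. Its homogeneous version $0<x-y_1-y_2<0$ has no real solution at all, so the algorithm can proceed to eliminate a variable.
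\end{example}

\section{From sentences to strict inequalities}\label{sec:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Push all negations in $\varphi$ down to the atoms. For $\gamma\in\{\alpha,\beta\}$ and each term $t$, use a fresh variable $z$ to rewrite
\[
t\in\gamma^\nat \ \text{ as }\ \exists z\in\gamma^\nat\,(t=z),
\qquad
t\notin\gamma^\nat \ \text{ as }\ \exists z\in\gamma^\nat\,(t<1\ \lor\ z<t<\gamma z).
\]
Move the new quantifiers to the front and eliminate the original ones by Presburger's theorem. The sentence now says that some power vector satisfies a Boolean combination of strict inequalities and of congruences modulo some $D$.

The powers of an integer are eventually periodic modulo $D$, so we can find $P,Q\ge1$ with $\alpha^{2P}\equiv\alpha^P$ and $\beta^{2Q}\equiv\beta^Q\pmod D$. These congruences persist when $P$ and $Q$ are replaced by multiples. If $\alpha$ and $\beta$ are multiplicatively dependent, we use this freedom to arrange $\alpha^P=\beta^Q$. Each power of $\alpha$ is either $\alpha^k$ with $0\le k<P$, or $\alpha^kz'$ with $P\le k<2P$ and $z'\in(\alpha^P)^\nat$. In both cases it is congruent to $\alpha^k$ modulo $D$. The same holds for $\beta$ and $Q$.

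Branch over the choice of $k$ for every variable, and substitute. In each branch the congruences become true or false, leaving a Boolean combination of strict inequalities in powers of $\alpha^P$ and $\beta^Q$. The negation of $f>0$ is $1-f>0$, so this is a disjunction of systems $A\vz'>\vb$. If $\alpha$ and $\beta$ are multiplicatively independent, so are $\alpha^P$ and $\beta^Q$. Otherwise only the base $\alpha^P$ occurs, and we take $\alpha^P+1$ as an unused second base.
\end{proof}

\section{Discarding the constant terms}\label{sec:baker}

We cut the sum $\va\cdot\vz$ at a large gap. The terms above the gap merge into two, to which Baker's theorem applies, and the terms below it are negligible.

\begin{proof}[Proof of Proposition~\ref{prop:baker}]
After deleting coordinates we may assume that every $a_i$ is non-zero. Put $S=d+\sum_i|a_i|$, and let $\vz$ be an $N$-separated power vector with $N\ge S$. Write
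\[
Z=\max_i z_i,\qquad K=(\log Z)^{1/l}.
\]
Since $Z>N$, it suffices to prove $|\va\cdot\vz|>d$ for all $K$ above a computable threshold. We assume $K\ge3$. The constants $c_1,c_2$ below are computable from $\alpha,\beta,\va,d$ alone.

\emph{Step 1: finding a gap.} The $l$ intervals $[Ze^{-K^{j+1}},Ze^{-K^j})$, for $0\le j<l$, are disjoint and do not contain $Z$. Hence one of them contains no $z_i$. Let $T=K^j$ for this $j$, so that $T\ge1$ and $KT\le\log Z$. Call $z_i$ \emph{large} if $z_i\ge Ze^{-T}$, and let $L$ be the sum of the terms $a_iz_i$ with $z_i$ large. The other coordinates, and the number $1$, are at most $Ze^{-KT}$. Therefore
\begin{equation}\label{eq:gap}
|\va\cdot\vz|-d\ \ge\ |L|-SZe^{-KT}.
\end{equation}

\emph{Step 2: merging the large terms.} Let $\alpha^n$ and $\beta^m$ be the least powers of $\alpha$ and $\beta$ that are at least $Ze^{-T}$. Then $n,m\le1+\log_2Z\le2K^l$. Each large $z_i$ equals $\alpha^n$ or $\beta^m$, according to its base, times a positive integer that is at most $e^T$. Collecting terms by base gives
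\[
L=u\alpha^n-v\beta^m,\qquad u,v\in\intg,\quad |u|,|v|\le Se^T.
\]
Let $z_k=Z$. By separation, the other terms with base $\gamma_k$ have total absolute value at most $(S-1)Z/N<Z$, so they cannot cancel $a_kz_k$. Thus $u$ and $v$ are not both zero.

\emph{Step 3: $L$ is non-zero.} Suppose that $u\alpha^n=v\beta^m$. Then neither $u$ nor $v$ is zero, and every prime $p$ gives an equation
\[
n\,\nu_p(\alpha)-m\,\nu_p(\beta)=\nu_p(v)-\nu_p(u)
\]
whose right-hand side has absolute value at most $\log_2(Se^T)$. By multiplicative independence there are two primes, depending only on $\alpha$ and $\beta$, whose equations have linearly independent left-hand sides. Solving these two equations gives $n\le c_1T$. However, $n\log\alpha\ge\log Z-T\ge(K-1)T$. So $L\ne0$ once $K>1+c_1\log\alpha$.

\emph{Step 4: $L$ dominates.} If $uv\le0$, then $|L|\ge\min\{\alpha^n,\beta^m\}\ge Ze^{-T}$. If $uv>0$, we apply Theorem~\ref{thm:baker} to $|u|$ and $|v|$ with $H=Se^T$ and $B=2K^l$, and obtain
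\[
|L|\ \ge\ \beta^m\exp(-c\log H\log B)\ \ge\ Z\exp\bigl(-T-c\,(T+\log S)\log(2K^l)\bigr).
\]
As $T\ge1$ and $\log K\ge1$, in both cases $|L|\ge Ze^{-c_2T\log K}$. Once $K>c_2\log K+\log S$, this exceeds $SZe^{-KT}$, and~\eqref{eq:gap} gives $|\va\cdot\vz|>d$.
\end{proof}

\section{Handling homogeneous inequalities}\label{sec:cones}

By an \emph{open cone} we mean an open subset $C$ of $\rel^l$ that is closed under addition and under multiplication by positive reals. Such a set satisfies
\begin{equation}\label{eq:ray}
\vw+\lambda\vv\in C\qquad\text{for all $\vw\in C$, $\vv\in\overline C$, and $\lambda>0$.}
\end{equation}
Indeed, for $\vv'\in C$ close enough to $\vv$, both $\vw+\lambda(\vv-\vv')$ and $\lambda\vv'$ lie in $C$.

For a real $\tau>0$, call $\vz$ a \emph{$\tau$-power vector} if its coordinates with base $\alpha$ lie in $\tau\alpha^\nat$ and those with base $\beta$ lie in $\beta^\nat$. The freedom to adjust $\tau$ is what makes the following induction work.

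\begin{lemma}\label{lem:cone}
If an open cone $C\subseteq\rel^l$ contains an $N$-separated vector for every $N$, then it contains a $\tau$-power vector for some $\tau>0$.
\end{lemma}
\begin{proof}
We use induction on $l$. For $l=0$ the empty vector will do, so let $l\ge1$. Choose an $N$-separated $\vz_N\in C$ for each $N$, and let $\vv$ be a limit point of the unit vectors $\vz_N/\|\vz_N\|$. Then $\vv\in\overline C$, $\vv\ge\zerovec$, and the set $I=\{i: v_i>0\}$ is non-empty. By separation, the ratio of two coordinates of $\vz_N$ with the same base cannot have a finite positive limit along a subsequence. Hence $I$ contains at most one index of each base.

Deleting the coordinates in $I$ maps $C$ onto an open cone of smaller dimension, and maps $N$-separated vectors to $N$-separated vectors. By induction there are $\tau>0$ and $\vw\in C$ such that the coordinates of $\vw$ outside $I$ form a $\tau$-power vector. We now correct the coordinates in $I$ by adding a multiple of $\vv$, which does not affect the others.

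Suppose first that $I=\{i\}$. Choose $\lambda>0$ so that $w_i+\lambda v_i$ lies in $\tau\alpha^\nat$ or in $\beta^\nat$, according to the base $\gamma_i$. Then $\vw+\lambda\vv$ is a $\tau$-power vector, and it lies in $C$ by~\eqref{eq:ray}.

Otherwise, after renumbering, $I=\{1,2\}$ with $\gamma_1=\alpha$ and $\gamma_2=\beta$. By Lemma~\ref{lem:kronecker} we can let $n,m\to\infty$ with $\beta^m/\alpha^n\to\tau v_2/v_1$. Define $\lambda$ and $\tau'$ by
\[
w_2+\lambda v_2=\beta^m,\qquad w_1+\lambda v_1=\tau'\alpha^n.
\]
Then $\lambda\to\infty$ and
\[
\tau'=\frac{v_1}{v_2}\cdot\frac{\beta^m}{\alpha^n}+\frac{w_1-w_2v_1/v_2}{\alpha^n}\ \longrightarrow\ \tau.
\]
Obtain $\vw'$ from $\vw$ by multiplying the coordinates outside $I$ that have base $\alpha$ by $\tau'/\tau$. Then $\vw'\to\vw$. Since $C$ is open, we eventually have $\vw'\in C$ and $\lambda,\tau'>0$. At that point $\vw'+\lambda\vv$ is a $\tau'$-power vector, and it lies in $C$ by~\eqref{eq:ray}.
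\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Write vectors as $(\vx,\vy)$, where $\vx$ holds the coordinates with base $\alpha$ and $\vy$ those with base $\beta$. Lemma~\ref{lem:cone}, applied to $C=\{\vz\in\rel^l: A\vz>\zerovec\}$, gives $\tau>0$ and a power vector $(\vx,\vy)$ with $A(\tau\vx,\vy)>\zerovec$. By Lemma~\ref{lem:kronecker} we can let $n,m\to\infty$ with $\alpha^n/\beta^m\to\tau$. Then
\[
\beta^{-m}A(\alpha^n\vx,\beta^m\vy)\ \longrightarrow\ A(\tau\vx,\vy)>\zerovec,
\]
so every entry of $A(\alpha^n\vx,\beta^m\vy)$ tends to $+\infty$. Hence the power vector $(\alpha^n\vx,\beta^m\vy)$ eventually satisfies $A\vz>\vb$.
\end{proof}

\section{Deciding Problem~\ref{problem}}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:problem}]
The algorithm is recursive in the number $l$ of variables. A zero row of $A$ gives an inequality that does not depend on $\vz$. We reject if one of these is false, and otherwise delete them. If no row remains, we accept. In particular, this settles the case $l=0$.

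Apply Proposition~\ref{prop:baker} to each remaining row $\va_k$ with $d=|b_k|$, and let $N_0$ be the largest of the resulting bounds. If $|\va_k\cdot\vz|>|b_k|$ and $\va_k\cdot\vz>b_k$, then $\va_k\cdot\vz>0$. So for all $N\ge N_0$,
\begin{equation}\label{eq:hom}
\text{every $N$-separated power vector with $A\vz>\vb$ satisfies $A\vz>\zerovec$.}
\end{equation}
For $N=N_0,N_0+1,\ldots$ in turn, perform the following two tests.
\begin{itemize}
\item[(a)] If some power vector with entries at most $N$ satisfies $A\vz>\vb$, accept.
\item[(b)] If $A\vz>\zerovec$ has no $N$-separated real solution, leave the loop.
\end{itemize}
Test (a) is a finite search, and test (b) is linear programming. The loop terminates: if (b) never applies, then $A\vz>\vb$ has a solution in powers by Proposition~\ref{prop:cone}, and (a) eventually finds it.

Suppose we leave the loop through (b). By~\eqref{eq:hom}, no power vector with $A\vz>\vb$ is $N$-separated. Each of them therefore satisfies one of the finitely many equations
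\[
z_i=g\qquad\text{or}\qquad z_i=gz_j\quad(j\ne i,\ \gamma_j=\gamma_i),
\]
where $g\in\gamma_i^\nat$ and $g\le N$. Substituting such an equation into $A\vz>\vb$ gives an instance of Problem~\ref{problem} in $l-1$ variables. Its solutions correspond exactly to those solutions of the original instance that satisfy the equation. We solve all these instances recursively, and accept if and only if one of them has a solution.
\end{proof}

Together with Lemma~\ref{lem:reduction}, this proves Theorem~\ref{thm:main}.

\end{document}
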